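# The Gage–Hamilton–Grayson theorem with free boundary in arbitrary planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the limiting behaviour of embedded free boundary curve shortening flow in an arbitrary smooth bounded planar domain. The arc converges to a unique chord, shrinks to a round half-point, converges to a smooth arc tangent to the boundary, or shrinks to a point while becoming flat. In the last two cases curvature can blow up only at the endpoints. When the order of contact $m$ is finite, such a singularity is modelled on half a grim reaper and has the exact rate $(T-t)^{-m/(m+1)}$. Every even $m$ occurs in every non-convex domain, as does non-round extinction. Thus the known dichotomy for convex domains characterises convexity.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary $S$. Let $k$ be the curvature of $S$, with $k\ge0$ for convex domains. A smooth embedded arc is *proper* if its interior lies in $\Omega$ and it meets $S$ orthogonally at both endpoints. Let $\{\Gamma_t\}_{0\le t<T}$ be the free boundary curve shortening flow of a proper arc, on the maximal interval on which it exists and remains proper. If $T<\infty$, write $\tau=T-t$.

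### Previous results

Stahl [14] developed the local theory and treated convex arcs in convex domains. Langford and Zhu [10] proved that, for convex $\Omega$, every such flow converges to a unique orthogonal chord or shrinks to a round half-point. Bao and Sarnataro [5] gave another proof, using blow-up arguments of White. Ko [9] obtained a version on surfaces with convex boundary. Bourni, Burns and Langford [6] found the sharp rate of convergence to the semicircle in convex domains.

In non-convex domains the curve can collide with the boundary, as observed by Edelen [7]. For general domains there is a structure theory of mean-convex flows [8], and Bao and Haslhofer [4] proved an avoidance principle and well-posedness through (half-)cylindrical singularities. To my knowledge, no classification for embedded arcs was known without convexity, and the type II singularities below have not been described before.

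### New results

When $T<\infty$, call $p\in S$ a *tangential point* if $(\Gamma_t-p)/\sqrt\tau$ converges locally smoothly, with multiplicity one, to the tangent line of $S$ at $p$.

**Theorem 1 (Classification).** *For any $\Omega$ and any proper initial arc, exactly one of the following holds.*

1. *$T=\infty$, and $\Gamma_t$ converges smoothly to a single segment in $\overline\Omega$ meeting $S$ orthogonally at both endpoints.*
2. *$T<\infty$, and for some $p\in S$ the curves $(\Gamma_t-p)/\sqrt{2\tau}$ converge smoothly to the unit semicircle.*
3. *$T<\infty$, and $\Gamma_t$ converges in Hausdorff distance to an embedded arc $\Gamma_T$, smooth up to its endpoints, which contains a tangential point. The arc $\Gamma_T$ is tangent to $S$ at each tangential point. Any other point of $\Gamma_T\cap S$ is an endpoint where $\Gamma_T\perp S$. The convergence is smooth, with multiplicity one, away from tangential endpoints.*
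4. *$T<\infty$, and $\Gamma_t$ shrinks to a tangential point.*

*Every tangential point lies in the closure of $\{k<0\}$.*

For convex $\Omega$, the last sentence excludes cases 3 and 4, and we recover the main theorem of [5].

At $p\in S$, use Euclidean coordinates with $p=0$ and locally $\Omega=\{y>f(x)\}$, where $f(0)=f'(0)=0$. If $p$ is tangential, then near $p$ the curve $\Gamma_t$ is a graph $y=u(x,t)$ for $t$ close to $T$. An endpoint of $\Gamma_t$ *forms a cusp* if it converges to a tangential point.

**Theorem 2 (Cusps).** *At a tangential point $p$, all the limits*
$$c_j=\lim_{t\to T}\partial_x^j(u-f)(0,t)/j!$$
*exist. Define the order of $p$ by $m=\inf\{j:c_j\ne0\}\in[2,\infty]$. If $m<\infty$, then $m$ is even and $\beta:=c_m>0$.*

*Suppose an endpoint forms a cusp at $p$. Let $d(t)$ be its distance from $p$ along $S$. Let $K(t)$ be the maximum of $|\kappa|$ on the subarc from this endpoint to $(0,u(0,t))$. Then $d\ge c\tau^{1/3}$, and:*

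**(a)** *If $m<\infty$, then*
$$d(t)\sim\Big(\frac{(m+1)\pi\tau}{2\beta}\Big)^{\frac1{m+1}},\qquad K(t)\sim\Big(\frac{\pi}{2\beta}\Big)^{\frac1{m+1}}\big((m+1)\tau\big)^{-\frac m{m+1}}.$$
*Dilated by $K(t)$ about the endpoint, $\Gamma_t$ converges locally smoothly to the half grim reaper $\{x=-\log\cos y,\ 0\le y<\pi/2\}$ or its mirror image.*

**(b)** *If $m=\infty$, then $\limsup_{t\to T}\tau^aK(t)=\infty$ for every $a<1$.*

**Theorem 3 (Existence).** *Let $p\in S$ with $k(p)<0$. Let $m\ge2$ be even and $n\in\{0,1,2\}$. Every neighbourhood of $p$ contains a proper arc, with curvature of one sign, whose flow has these properties: $T<\infty$; the only tangential point is $p$; its order is $m$; and exactly $n$ endpoints converge to $p$.*

For $n=2$ and $m=2$, the whole arc shrinks to $p$, with length comparable to $\tau^{1/3}$ and maximum curvature comparable to $\tau^{-2/3}$. A non-convex domain has a point with $k<0$, so we obtain:

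**Corollary 4.** *The following are equivalent:*

- *$\Omega$ is convex;*
- *every flow satisfies case 1 or case 2 of Theorem 1;*
- *every flow that shrinks to a point becomes semicircular;*
- *every flow with $T<\infty$ has $\tau\kappa^2$ bounded.*

We do not decide whether a cusp can have order $m=\infty$.

**Sources of ideas.** Section 3 adapts the length estimate of [5]. The strategy of Section 4 (good times, sheeting, Harnack's inequality) is White's, as used in [5]. The sum of the angle and a linear function, used in Section 7, is familiar from Lagrangian translating solitons [13]. Section 8 uses Ważewski's method, in the spirit of the degenerate neckpinches of Angenent and Velázquez [3].

## 2. Preliminaries

Parametrise the flow by $\gamma:[0,1]\times[0,T)\to\overline\Omega$ with $\gamma_t=\gamma_{ss}$. A *material* point or arc is one with fixed parameters. Write $\gamma_s=(\cos\theta,\sin\theta)$ with $\theta$ continuous, $\kappa=\theta_s$, and $\Box=\partial_t-\partial_s^2$. Then
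$$\Box\gamma=0,\quad\Box\theta=0,\quad\Box\kappa=\kappa^3,\quad\partial_t\,ds=-\kappa^2ds,\quad\Box\phi(\gamma)=-D^2\phi(\gamma_s,\gamma_s).$$
At the endpoints $p_\pm(t)$ we have $\kappa_s=\pm k\kappa$, for an appropriate sign. Let $L$ be the length and $E=\int\kappa^2ds=-L'$. The tangents at the two ends of a short proper arc are almost opposite. Hence
$$LE\ge\Big(\int|\kappa|\,ds\Big)^2\ge1\quad\text{when $L$ is small.}\tag{2.1}$$
"Late" means sufficiently close to $T$.

Near $p\in S$ we also use Fermi coordinates $(\sigma,h)$. Here $h$ is the distance to $S$, and $\sigma$ is the signed arclength from $p$ to the nearest point of $S$. The line $\sigma=0$ is the $y$-axis. As we approach $p$, we have $x=(1+o(1))\sigma$ and $y-f(x)=(1+o(1))h$. The level sets of $\sigma$ are straight and normal to $S$, so along the flow
$$\Box\sigma=b\,\sigma_s\ \text{ for a smooth function } b,\qquad\sigma_s=0\ \text{ at endpoints.}\tag{2.2}$$

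For $p\in S$, let $q_p=\sigma^2+h^2$ near $p$. For $p\in\Omega$, let $q_p=|z-p|^2$ near $p$. Compose with a nondecreasing cutoff so that $q_p$ is a positive constant outside a small neighbourhood of $p$. Then $q_p$ satisfies the Neumann condition on $S$, is comparable to $|z-p|^2$, and agrees with $|z-p|^2$ to second order at $p$. Since $\Box q_p\ge-C$, the maximum principle gives
$$\operatorname{dist}(p,\Gamma_{t_1})^2\le C\big(\operatorname{dist}(p,\Gamma_t)^2+t-t_1\big)\qquad(t_1\le t).\tag{2.3}$$
The constant is uniform for $p\in S$.

We use short-time existence, continuous dependence, and the standard interior and Neumann estimates for graphs of bounded slope [11, 14]. We also use three classical results.

**Sturm's theorem** [2, 12]. Let $v$ solve a homogeneous linear parabolic equation with smooth coefficients on an interval, with $v(\cdot,t)\not\equiv0$. At each end, suppose $v$ is nonzero or satisfies a homogeneous Robin condition. Then the number of zeros is finite at positive times and nonincreasing. It drops across any time at which there is a multiple zero, including a zero at a Robin end.

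**Abresch–Langer** [1]. A closed embedded self-shrinking plane curve is a circle.

**Harnack's inequality** [11]. There is an absolute constant $C_H\ge1$ with the following property. Let $0<\eta\le\frac12$, and let $w\ge0$ solve $w_t=aw_{xx}+bw_x+cw+F$ on $[-4,4]\times[-2,-\eta]$, with measurable coefficients satisfying $\frac12\le a\le2$ and $|b|,|c|\le1$. Then
$$\sup_{|x|\le2}w(x,-1)\le C_H\Big(\inf_{|x|\le2}w(x,-\eta)+\sup|F|\Big).$$

**Lemma 2.1.** *Let $U\subset[0,1]\times[t_1,t_2]$ be relatively open, with $|\gamma-z|\ge r$ on its relative boundary. Let $\epsilon,\Lambda,M\ge0$. Suppose $Z\le M$ and $\Box Z\le\Lambda$ on $\overline U$. Suppose $Z\le\epsilon$ at points of $U$ with $t=t_1$, and at endpoints of the curve lying in $U$. Then on $U$,*
$$Z\le\epsilon+\Lambda(t-t_1)+Mr^{-2}\big(|\gamma-z|^2+2(t-t_1)\big).$$

*Proof.* Apply the maximum principle, using $\Box(|\gamma-z|^2+2t)=0$. ∎

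Applying the lemma "in $B_r(z)$" means taking $U=\{|\gamma-z|<r\}$.

**Lemma 2.2.** *Let $r\le1$ and $t>r^2$. Suppose that, for each $t'\in[t-r^2,t]$, the oscillation of $\theta$ on $\Gamma_{t'}\cap B_r(z)$ is at most $1/10$. Then $|\partial_s^j\kappa|\le C_j(\Omega)r^{-j-1}$ on $\Gamma_t\cap B_{r/2}(z)$.*

*Proof.* By parabolic regularity it suffices to bound $r|\kappa|$ in a smaller parabolic cylinder. If this fails, point-picking and rescaling give a complete ancient flow with $|\kappa|\le2$ and $|\kappa|=1$ somewhere at time $0$. Its endpoints, if any, lie orthogonally on a line. It cannot have two endpoints, since their tangents would be opposite. If it has one, reflect it.

The resulting flow has angle oscillation at most $1/5$ at each time. From any time $t_0$ onward it is therefore an entire graph of slope at most $1$ over a fixed line. The interior estimate $\kappa^2\le C/(t-t_0)$ gives a contradiction as $t_0\to-\infty$. ∎

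**Lemma 2.3.** *If $T<\infty$, then $\gamma(\cdot,t)$ converges uniformly as $t\to T$. For $t\ge T/2$ and all balls $B_r(z)$,*
$$|\theta|\le C,\qquad\operatorname{length}(\Gamma_t\cap B_r(z))\le Cr.$$

*Proof.* The maps $\gamma(\cdot,t)$ are uniformly Lipschitz, because $ds$ decreases. Let $I$ be the set of parameters where $\int_0^T\kappa^2dt<\infty$. The maps converge on $I$, hence on $\overline I$. The length of the image of each complementary interval tends to zero, by dominated convergence. So if $I\ne\emptyset$, the maps converge everywhere, and thus uniformly.

If $I=\emptyset$, then $L\to0$. By (2.1), the barycentre $\bar\gamma=L^{-1}\int\gamma\,ds$ satisfies $|\bar\gamma'|\le(E/L)^{1/2}+E\le2E$ at late times. Since $E$ is integrable, convergence follows again.

In particular, $\theta$ converges at both endpoints. It is then bounded by the maximum principle. By Sturm's theorem, $\kappa$ has boundedly many zeros for $t\ge T/2$, so $\int|\kappa|\,ds\le C$. Thus $\Gamma_t$ is a union of boundedly many graphs of slope at most $1$, which gives the length bound. ∎

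We write $\Gamma_T$ for the image of the limit map.

## 3. The case $T=\infty$

By (2.1), $L_\infty=\lim L(t)$ is positive. Integration by parts gives
$$E'\le-2\int\kappa_s^2\,ds+(C+E)\sup\kappa^2,\qquad\sup\kappa^2\le E/L+2E^{1/2}\|\kappa_s\|_{L^2}.$$
Hence $E'\le C(E+E^3)$. Since $E$ is integrable, $E\to0$. By Lemma 2.2, every sequence of times tending to infinity has a subsequence along which $\Gamma_t$ converges smoothly to a segment of length $L_\infty$, orthogonal to $S$ at both ends.

It remains to show that the compact connected set $W\subset S$ of limit points of $p_-(t)$ is a single point. We may assume $L>L_\infty$, since otherwise the flow is eventually stationary.

Suppose $t$ is large and $p_-(t)=q\in W$. Let $e$ be the inward normal at $q$. Then $q'=q+L_\infty e$ lies on $S$, and $e$ is normal to $S$ at $q'$. Since $\operatorname{osc}\theta\le\sqrt{LE}$,
$$p_+(t)-q'=(L-L_\infty+O(E))\,e+O(\sqrt E)\,e^\perp.$$
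The points $p_+(t)$ and $q'$ are nearby points of $S$. So the $e$-component is bounded by a constant times the square of the $e^\perp$-component. This gives $L-L_\infty\le CE$, that is,
$$\sqrt E\le-C\tfrac{d}{dt}\sqrt{L-L_\infty}.$$
For smooth $\phi$ we have $|\frac d{dt}\int_{\Gamma_t}\phi\,ds|\le C_\phi\sqrt E$. Therefore, if $a$ is large and $p_-([a,b])\subset W$,
$$\Big|\int_{\Gamma_b}\phi\,ds-\int_{\Gamma_a}\phi\,ds\Big|\le C_\phi\sqrt{L(a)-L_\infty}.\tag{3.1}$$

If $W$ is not a point, choose a closed arc $J\subsetneq W$ of diameter less than $L_\infty$, and an interior point $q_0$ of $J$. Choose $a_i\to\infty$ with $p_-(a_i)\to q_0$. Let $b_i$ be the first later time with $p_-(b_i)\in\partial J$. By (3.1), along a subsequence $\Gamma_{a_i}$ and $\Gamma_{b_i}$ converge to the same segment. Its endpoints are $q_0$ and a point of $\partial J$, which contradicts $\operatorname{diam}J<L_\infty$. So case 1 of Theorem 1 holds.

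## 4. Blow-ups at a finite time

Assume $T<\infty$ and fix $p\in\Gamma_T$. For $\lambda_i\to\infty$ and $t<0$, put $\Gamma^i_t=\lambda_i(\Gamma_{T+t/\lambda_i^2}-p)$. If $p\in S$, let $P=\{y=0\}$ and $P^\perp_+=\{x=0,\ y\ge0\}$.

**Proposition 4.1.** *Either case 2 of Theorem 1 holds at $p$, or there is $N\ge1$ with the following property. Every sequence $\Gamma^i$ has a subsequence converging locally smoothly on $\{t<0\}$, as $N$ disjoint graphs, to a static limit $\Sigma$. If $p\in\Omega$, then $\Sigma$ is a line through $0$. If $p\in S$, then $\Sigma$ is $P$ or $P_+^\perp$, independently of the sequence.*

*Proof.* **Step 1: monotonicity.** Let $q=q_p$ and $\Phi=(4\pi\tau)^{-1/2}e^{-q/4\tau}$. The Neumann condition gives $\int\Phi_{ss}\,ds=0$. Huisken's computation then yields
$$\frac d{dt}\int\Phi\,ds=-\int\Big|\gamma_{ss}+\frac{D^\perp q}{4\tau}\Big|^2\Phi\,ds+\int\Big(\frac{2-D^2q(\gamma_s,\gamma_s)}{4\tau}+\frac{|Dq|^2-4q}{16\tau^2}\Big)\Phi\,ds.$$
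The last bracket is $O(|\gamma-p|/\tau+|\gamma-p|^3/\tau^2)$. By Lemma 2.3, the last integral is $O(\tau^{-1/2})$. Hence $\Theta=\lim_{t\to T}\int\Phi\,ds$ exists, and the first term is integrable in time.

Consequently, for every $R$,
$$\int_{\Gamma^i_t\cap B_R}\Big|\gamma_{ss}+\frac{\gamma^\perp}{2|t|}\Big|^2ds\to0\tag{4.1}$$
in $L^1_{\rm loc}(-\infty,0)$. Pass to a subsequence so that, for almost every $t$, (4.1) holds for all $R$. Call these times *good*.

**Step 2: limits at a good time.** Length and $\int\kappa^2ds$ are locally bounded. So pointed arclength parametrisations subconverge in $C^{1,a}_{\rm loc}$, $a<1/2$, to complete solutions of $\gamma_{ss}=-\gamma^\perp/2|t|$. Any endpoints lie orthogonally on $P$. Collapse to a point is excluded by (2.1). At least one limit exists, by (2.3).

On a non-straight solution, $|\gamma^\perp|/2|t|=|\kappa|=ce^{|\gamma|^2/4|t|}$ with $c>0$. Such a curve is bounded and has strictly monotone polar angle. By the length bound it has finite length, so it is the limit of the whole arc, and $p\in S$. Its polar angle runs once through $[0,\pi]$. Its double is an embedded closed shrinker, so it is the semicircle.

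In this case $\Theta=\sqrt{\pi/2e}\notin\frac12\mathbb Z$, whereas lines and half-lines give $\Theta\in\frac12\mathbb Z$. Thus the semicircle occurs for every sequence and every good time. Write the curves as radial graphs in polar Fermi coordinates. Continuous dependence and smoothing for this Neumann problem, starting from a good time less than $-1$, give case 2.

Otherwise all limits are lines through $0$ or copies of $P^\perp_+$. There are finitely many, by the length bound. Embeddedness forces the lines to coincide. At a boundary point the only possible line is $P$. It cannot coexist with $P_+^\perp$, because a sheet close to $P$ would cross any arc running from the boundary along $P_+^\perp$. So the limit is $N$ copies of one $\Sigma$, with $\Theta=N$ for a line and $\Theta=N/2$ for a half-line.

On these limits $\gamma^\perp=0$. By (4.1) and dominated convergence,
$$\int_{\Gamma^i_t\cap B_R}\kappa^2ds\to0\quad\text{at good times, and in }L^1_{\rm loc}(-\infty,0).\tag{4.2}$$

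**Step 3: all times.** Fix good times $t_1<t_2$ and $R\gg1+|t_1|^{1/2}$. Pass to a subsequence along which $\Gamma^i_{t_2}$ converges to $N$ copies of $\Sigma$.

Since $ds$ decreases in time, (4.2) and averaging give material points with
$$\int_{t_1}^{t_2}\kappa^2\,\mathbf 1_{\{|\gamma|<10R\}}\,dt\to0.$$
We choose one toward each infinite end of each sheet, with $R\le|\gamma|\le R+1$ at time $t_2$. These points move by $o(1)$ during $[t_1,t_2]$. For each sheet, let $J$ be the material arc between its two chosen points, or between its endpoint and its one chosen point.

The length of $J$ at time $t$ exceeds its length at $t_2$ by $\int_t^{t_2}\int_J\kappa^2$. Going backward from $t_2$, as long as this length is at most $3R$, the arc lies in $B_{10R}$ and the excess is $o(1)$. By continuity, the excess is $o(1)$ on all of $[t_1,t_2]$. Thus $J$ almost minimises length between its ends, or between its outer end and the boundary. It therefore stays uniformly close to a fixed segment of $\Sigma$.

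By (4.2), $\theta=\theta_0+o(1)$ on $J$ at time $t_1$, where $\theta_0$ is a direction of $\Sigma$. If $J$ contains an endpoint of the curve, the same holds at that endpoint at all times. Lemma 2.1 and the bound on $\theta$ give
$$|\theta-\theta_0|\le o(1)+CR^{-2}(|\gamma|^2+|t_1|)\quad\text{on }J.$$
So $J$ is a graph of small slope in $B_{cR}$, for a constant $c>0$ independent of $R$.

At time $t_1$, the $N$ sheets containing these arcs account for all of $\Theta$. Hence the rest of the curve misses $B_{R/2}$ at that time. Apply the maximum principle to the rescaled function $q+Ct$ on the complementary material arcs. It shows that they miss $B_{cR}$ throughout $[t_1,t_2]$, after decreasing $c$. Parabolic estimates and a diagonal argument give the stated smooth convergence.

Finally, if $p\in S$, this convergence shows that no endpoint lies on $\partial B_{\sqrt\tau}(p)$ at late times. So the number of endpoints in $B_{\sqrt\tau}(p)$ is eventually constant. This number and $\Theta$ determine $\Sigma$ and $N$. ∎

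**Proposition 4.2.** *In Proposition 4.1, $N=1$. If $p\in S$ and $\Sigma=P$, so that $p$ is tangential, then $p\in\overline{\{k<0\}}$. Moreover, in that case,*
$$|y|\le C(x^2+\tau)\quad\text{on }\Gamma_t\tag{4.3}$$
*in a fixed neighbourhood of $p$, at late times.*

*Proof.* Fix $\eta=(8C_H)^{-2}$, and write $t'=T-\eta\tau$.

Suppose $N\ge2$. Let $g(t)>0$ be the least distance between distinct components of $\Gamma_t\cap\overline B_{\sqrt\tau}(p)$. Proposition 4.1 gives $g=o(\sqrt\tau)$.

Take any sequence $t\to T$, rescale by $\tau^{-1/2}$, and consider the two sheets realising $g(t')$. Along a subsequence, the difference of their graph functions is a positive solution of a homogeneous linear equation whose coefficients tend to those of the heat equation. For half-lines we use Fermi coordinates and reflect evenly. The slopes tend to zero, so Harnack's inequality gives $g(t)\le2C_Hg(t')$ along the subsequence.

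The sequence was arbitrary, so this inequality holds at all late times. Then $g/\sqrt\tau$ grows by a factor of at least $4$ from $t$ to $t'$, a contradiction. Thus $N=1$.

Now let $p$ be tangential. The function $w=u-f>0$ satisfies $w_t=(w_{xx}+f'')/(1+u_x^2)$. Put $G(t)=\max_{|x|\le2\sqrt\tau}w$. Harnack's inequality gives $G(t)\le C_H(G(t')+C\tau)$ at late times. Iterate this, using $G=o(\sqrt\tau)$ and $C_H\sqrt\eta<1$, to obtain $G\le C\tau$.

If $k\ge0$ near $p$, then $u>f\ge0$. The same iteration applies to $u$ with no forcing term and gives $u=0$, a contradiction. So $p\in\overline{\{k<0\}}$.

To prove (4.3), fix a small $\delta_0$ and a late initial time. Consider the part of the flow with $2\sqrt\tau\le|\gamma|\le\delta_0$. There $|\gamma|^2-2\tau\ge|\gamma|^2/2$. The function $y-C_1(|\gamma|^2-2\tau)$ is annihilated by $\Box$. For $C_1$ large, it is nonpositive:

- at the initial time and where $|\gamma|=\delta_0$;
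- where $|\gamma|=2\sqrt\tau$, because $G\le C\tau$;
- at endpoints, because there $y=f(x)\le Cx^2$.

Hence $y\le C_1(x^2+y^2)$ in this region. Near $p$ the term $y^2$ can be absorbed. Together with $G\le C\tau$ and $y\ge f(x)$, this proves (4.3). ∎

**Proposition 4.3.** *Suppose $p\in\Omega$, or $\Sigma=P_+^\perp$. Then near $p$ the curves converge smoothly, with multiplicity one, to an embedded curve. In the first case $p$ is an interior point of this curve. In the second it is an orthogonal endpoint.*

*Proof.* In the second case, one endpoint converges to $p$, and the other endpoint $z(t)$ satisfies $|z(t)-p|/\sqrt\tau\to\infty$. We claim that $z(t)\not\to p$. Suppose otherwise. Fix $R$ large, and put $\rho=|z(t)-p|/R$ and $t_1=T-\rho^2<t$. By (2.3), $\Gamma_{t_1}$ comes within $C\rho$ of $z(t)\in S$. But $\Gamma_{t_1}\cap B_{2R\rho}(p)$ lies within $o(\rho)$ of the normal at $p$. This is impossible for $R\gg C$.

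In either case, fix $R$ large and then $\rho$ small. Apply Lemma 2.1 in $B_{R\rho}(p)$, starting at time $T-\rho^2$. It shows that $\operatorname{osc}\theta\le1/10$ on $\Gamma_t\cap B_\rho(p)$ at all later times. Lemma 2.2 then bounds $\kappa$ and its derivatives near $(p,T)$.

At a late time $t_2$, the set $\Gamma_{t_2}\cap B_{2\sqrt{T-t_2}}(p)$ is a single arc. Afterwards, material points near $p$ move by $O(T-t_2)$. So only this arc meets $B_{\sqrt{T-t_2}}(p)$, and it converges smoothly. ∎

## 5. An estimate on shrinking intervals

Interior estimates alone allow the higher derivatives of $u$ to blow up at a tangential point. The next lemma excludes this when the lateral boundary stays at distance at least $c\tau^{1/3}$, which is much larger than $\sqrt\tau$.

**Lemma 5.1.** *Let $t_0<t_1<T\le t_0+1$. Let $a_\pm(t)$ be nonincreasing functions with $c\tau^{1/3}\le a_\pm\le1$, and put*
$$D_\lambda=\{(x,t):-\lambda a_-(t)\le x\le\lambda a_+(t),\ t_0\le t\le t_1\}.$$
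*Let $u$ be a smooth solution of $u_t=(\arctan u_x)_x$ on $D_1$ with*
$$|u_x|\le1,\qquad|u|\le C_0(x^2+\tau),\qquad|\partial_x^ju(\cdot,t_0)|\le C_j\quad(j\ge1).$$
*Then, for all $\lambda<1$ and $n$, the derivative $\partial_x^nu$ is bounded on $D_\lambda$ in terms of $n,\lambda,c$ and the $C_j$ alone.*

*Proof.* Let $(x,t)\in D_\lambda$ and $\rho=(x^2+\tau)^{1/2}$. For some $\eta=\eta(\lambda,c)>0$, the backward parabolic cylinder of radius $\eta\rho$ at $(x,t)$, truncated at $t_0$, lies in $D_1$. On it $|u|\le C\rho^2$. The scaled interior estimates, which hold up to the initial time, give
$$|\partial_x^nu|\le C\rho^{2-n}.\tag{5.1}$$
This proves the lemma for $n\le2$. It also bounds $u_xu_{xxx}$.

Let $n\ge3$, and assume the lemma for lower orders and all $\lambda<1$. Put $F=\arctan$ and $v=\partial_x^nu$, so that $v_t=\partial_x^{n+1}F(u_x)$. The only term nonlinear in $v,v_x,v_{xx}$ occurs for $n=3$, and is $3F''(u_x)v^2$. It is $O(|v|)$, because $|F''(u_x)|\le2|u_x|$. Thus, for $\lambda<\lambda'<1$,
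$$|v_t-F'(u_x)v_{xx}|\le C(|v_x|+|v|+1),\qquad|v|\le C\tau^{-n}\qquad\text{on }D_{\lambda'}.$$

Fix $(x_*,t_*)\in D_\lambda$. Put
$$\tau_j=2^{-j}(T-t_0),\qquad s_j=T-\tau_j,\qquad r_j=(\lambda'-\lambda)c\,\tau_{j+1}^{1/3}.$$
For $s_j\le t_*$, the rectangle $\{|x-x_*|\le r_j,\ s_j\le t\le\min(s_{j+1},t_*)\}$ lies in $D_{\lambda'}$. Let $M_j=\sup_{|x-x_*|\le r_j}|v(x,s_j)|$. For $C$ large, comparison bounds $|v|$ on this rectangle by
$$e^{C(t-s_j)}\Big[M_j+C(t-s_j)+C\tau_j^{-n}e^{C(t-s_j)/\tau_j}\,\frac{\cosh((x-x_*)/\sqrt{\tau_j})}{\cosh(r_j/\sqrt{\tau_j})}\Big].$$
For $|x-x_*|\le r_{j+1}$, the last term is at most $C\tau_j^{-n}\exp(-c'\tau_j^{-1/6})\le C\tau_j$. So $|v|\le e^{C\tau_j}(M_j+C\tau_j)$ on this part of the rectangle. Since $\sum\tau_j\le2$ and $M_0\le C_n$, iteration bounds $|v(x_*,t_*)|$. ∎

## 6. Tangential points and the proof of Theorem 1

Let $p$ be a tangential point.

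**Step 1: the curve is a graph over $S$.** Choose a late time $t_0$. Put $\delta=\sqrt{T-t_0}$ and $Q=\{|\sigma|<\delta,\ 0\le h<\delta\}$. By (4.3), the flow avoids the top of $Q$ for $t\ge t_0$. At time $t_0$, each segment $Q\cap\{\sigma=\sigma_0\}$ is met exactly once, transversally.

By (2.2), Sturm's theorem applies to $\sigma-\sigma_0$, locally in time, on parameter intervals covering its zeros in $Q$. It has three consequences for $t\ge t_0$:

- Each segment is met at most once.
- Interior intersections are transversal. Otherwise the count would drop to zero, although an interior sign change persists for a short time.
- Once an endpoint has met a segment, that segment is never met again.

The segment $\sigma=0$ is always met at an interior point. An endpoint can enter $Q$ only from one side, and it vacates every segment that it passes. Therefore $\Gamma_t\cap Q$ is a single graph $h=h(\sigma,t)$ over an interval with ends $-d_-(t)<0<d_+(t)$. Each $d_\pm$ equals $\delta$ until an endpoint enters on that side, and strictly decreases afterwards.

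After decreasing $\delta$ and increasing $t_0$, each side is of one of two kinds. On a *cusp side*, $d_\pm\downarrow0$. On a *free side*, $d_\pm\equiv\delta$ and there is no endpoint. We shall decrease $\delta$ further when convenient.

Orient the graph by increasing $\sigma$, and normalise $\theta$ so that $\theta\to0$ at $\sigma=0$. Then $\theta\to\pi/2$ at a left cusp endpoint, and $\theta\to-\pi/2$ at a right one.

**Step 2: area.** On a cusp side write $d=d_\pm$. Let $A(t)$ be the area bounded on that side by $\Gamma_t$, $S$ and $\{\sigma=0\}$. Integrating $\kappa=\theta_s$ along this part of the curve gives $A'=-\pi/2+o(1)$. Since $A\to0$,
$$A=(\pi/2+o(1))\,\tau.\tag{6.1}$$
By (4.3), $A\le C(d^3+d\tau)$. Hence
$$d\ge c\tau^{1/3}.\tag{6.2}$$

**Step 3: small slope.** For $\lambda<1$, let $\Gamma_t^\lambda$ be the part of the graph with $-\lambda d_-\le\sigma\le\lambda d_+$. We claim that $\theta\to0$ along any sequence $(z,t)\to(p,T)$ with $z\in\Gamma^\lambda_t$.

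If $|z|/\sqrt\tau$ is bounded, this holds because $p$ is tangential. So suppose $|z|/\sqrt\tau\to\infty$. By (4.3), $|z|=(1+o(1))|\sigma(z)|$. Put $r=(1-\lambda)|z|/2$. By monotonicity of $d_\pm$, the ball $B_r(z)$ contains no endpoint during $[t_0,t]$.

Fix $\eta>0$ and put $t_1=T-\eta r^2$, so that eventually $t_1<t$. The ball lies within $C(\eta,\lambda)\sqrt{T-t_1}$ of $p$, so $\theta=o(1)$ in it at time $t_1$. Lemma 2.1 gives $|\theta(z,t)|\le o(1)+C\eta$. As $\eta$ is arbitrary, the claim follows.

**Step 4: smoothness.** By Step 3, $\Gamma^\lambda_t$ is a Euclidean graph $y=u(x,t)$ of slope at most $1$ at late times, if $\delta$ is small. Apply Lemma 5.1, using (4.3) and (6.2) and starting from a slightly larger $\lambda$. We obtain:
$$\text{for each }\lambda<1,\text{ every derivative of }u\text{ is bounded on }\Gamma_t^\lambda,\text{ uniformly at late times.}\tag{6.3}$$
This includes time derivatives, by the equation. Thus the limits $c_j$ of Theorem 2 exist, and $c_0=c_1=0$. On a free side, $u(\cdot,t)$ converges smoothly up to $x=0$. A cusp side shrinks to $p$.

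**Proof of Theorem 1.** Section 3 treats $T=\infty$. Suppose $T<\infty$ and case 2 fails. By Section 4, every $p\in\Gamma_T$ is either covered by Proposition 4.3 or is tangential. The tangential points lie in $\overline{\{k<0\}}$.

If some tangential point has two cusp sides, the graph in Step 1 is the whole arc, and case 4 holds.

Otherwise, consider a tangential point $p$. If both sides are free, the convergence is smooth near $p$, and $p$ is an interior point of $\Gamma_T$. If exactly one side is free, then near $p$ the set $\Gamma_T$ is a smooth arc ending at $p$. In both situations $\Gamma_T$ is tangent to $S$ at $p$.

So $\Gamma_T$ is a compact connected smooth embedded $1$-manifold, whose boundary consists of the limits of the endpoints. It is therefore an arc. If it had no tangential point, the flow would converge smoothly to a proper arc and could be continued, contrary to maximality. Hence case 3 holds. The four cases are clearly exclusive. ∎

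## 7. Proof of Theorem 2

By (6.3) and Taylor's theorem, for every integer $n$ with $2\le n\le m$,
$$u-f=c_nx^n+O(|x|^{n+1}+\tau)\quad\text{on }\Gamma_t^\lambda.\tag{7.1}$$
Consider a cusp side, say the left one. Since $d$ is strictly decreasing, we may regard $\tau=\tau(d)$ as a function of $d$. Given a late time $t$, write $d=d(t)$. Define $t_1<t$ by $d(t_1)=8d$, and put $\tau_1=\tau(8d)$.

**Step 1: height.** Let $z\in\Gamma_t$ with $-d\le\sigma(z)\le-d/2$. Apply Lemma 2.1 to $h$ in $B_{d/4}(z)$ on $[t_1,t]$. The hypotheses are as follows:

- at time $t_1$, (7.1) gives $h\le C(d^n+\tau_1)$ in this ball;
- at endpoints, $h=0$;
- throughout, $|\Box h|\le C$, and $h\le Cd^2$ by (4.3) and (6.2).

We obtain $h(z)\le C(d^n+\tau_1)$. For $-d/2\le\sigma\le0$, the same bound follows directly from (7.1). Now (6.1) gives
$$\tau(d)\le Cd\,\big(d^n+\tau(8d)\big).$$
Thus a bound $\tau=O(d^j)$ improves to $\tau=O(d^{\min(j,n)+1})$. After finitely many steps,
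$$\tau\le C_nd^{n+1},\qquad h\le C_nd^n\ \text{ on the whole side.}\tag{7.2}$$

If $m=\infty$, then (7.2) holds for every $n$. The endpoint moves with speed $|\kappa|$, so $d(t)\le\int_t^TK$. A bound $K\le C\tau^{-a}$ with $a<1$ would give $d\le C\tau^{1-a}$, contradicting (7.2) for large $n$. This proves (b).

**Step 2: position of the endpoint.** Let $m<\infty$. On a cusp side, evaluate (7.1) at $|x|=d/2$. Since $u>f$ and $\tau=O(d^{m+1})$, we find $\beta x^m>0$ on that side. On a free side, the same follows from $u(\cdot,T)\ge f$. Hence $m$ is even and $\beta>0$.

On a cusp side, use (7.1) for $|\sigma|\le\lambda d$ and (7.2) on the remainder:
$$A=\beta d^{m+1}\Big(\frac{\lambda^{m+1}}{m+1}+O(1-\lambda)+o(1)\Big).$$
The constant in $O(1-\lambda)$ is independent of $\lambda$. Let $t\to T$ and then $\lambda\to1$. Comparison with (6.1) gives
$$\frac{\beta d^{m+1}}{m+1}\sim\frac{\pi\tau}2.\tag{7.3}$$

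**Step 3: the profile.** We claim that
$$\theta=\frac\pi2\Big(1-\frac h{\beta\sigma^m}\Big)+o(1)\quad\text{uniformly for }-d\le\sigma\le-d/2.\tag{7.4}$$
Fix such a point $z_*\in\Gamma_t$ and a number $\eta\in(0,1/4)$. Put $H_*=\beta\sigma(z_*)^m$ and
$$Z=\theta-\frac\pi2\Big(1-\frac h{H_*}\Big).$$
In $B_{\eta d}(z_*)$, during $[t_1,t]$, we have $|Z|\le C$ by (7.2), and $|\Box Z|\le Cd^{-m}$. At the endpoint, $Z=o(1)$. At time $t_1$ we have $\theta=o(1)$ and $h/H_*=1+O(\eta)+o(1)$, by (7.1) and (7.2). Lemma 2.1, applied to $\pm Z$, gives
$$|Z(z_*,t)|\le C\eta+o(1)+C\tau_1\big(d^{-m}+(\eta d)^{-2}\big).$$
The last term tends to zero, because $\tau_1=O(d^{m+1})$. This proves (7.4).

Put $H=\beta d^m$. By (7.3), $H^2=o(\tau)$, so $d$ changes by a factor $1+o(1)$ during $[t-H^2,t]$. By (7.4), Lemma 2.2 applies with radius $cH$ at every point of $\Gamma_t$ with $-d\le\sigma\le-3d/4$, for a small fixed $c$. Thus $|\partial_s^j\kappa|\le C_jH^{-j-1}$ there.

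Take any sequence of such points $z_*$ with $t\to T$. Rescale by $H_*^{-1}$ about their nearest points on $S$. A subsequence converges smoothly to a curve on which $\theta=\frac\pi2(1-y)$, and hence $\kappa=-\frac\pi2\sin\theta$. Therefore
$$|\kappa(z_*)|\le(\pi/2+o(1))/H_*,$$
with asymptotic equality at the endpoint. On each $\Gamma^\lambda_t$ the curvature is bounded, by (6.3). Letting $\lambda\to1$ gives
$$K\sim\frac{\pi}{2\beta d^m}.$$
With (7.3), this is the stated formula.

After dilation by $K$ about the endpoint, every subsequential limit starts at the origin and satisfies $\theta=\pi/2-y$. Thus $dx/dy=\tan y$, so $x=-\log\cos y$. ∎

## 8. Proof of Theorem 3

Rescale so that $k(p)=-4$. Select $n$ of the two sides $\pm$. Let $\epsilon>0$ be small. In this section $\tau=\epsilon-t$; we shall find a flow with $T=\epsilon$. All $o(1)$ terms refer to $\epsilon\to0$. They, and all constants, are uniform in time and in the parameters below.

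Put $\alpha=1-\frac1{2m}$. Young's inequality gives
$$\tau^\alpha|\sigma|\le\tau^{1/(2m)}(\tau+\sigma^m).\tag{8.1}$$
For a Fermi graph $h(\sigma,t)$, let $A_\pm$ be the enclosed areas in $\{\pm\sigma>0\}$. Define a vector $X(t)\in\mathbb R^{m+n}$ and a box $\mathcal B$ by the following coordinates and intervals:
$$X_0=\frac{h(0,t)}\tau\in[1,5],\qquad X_j=\frac{\partial_\sigma^jh(0,t)}{\tau^\alpha}\in[-1,1]\quad(1\le j<m),$$
$$X_\pm=\frac{A_\pm}\tau\in[1,2]\quad\text{(selected sides only)}.$$
Let $\mathcal B'$ be the box obtained by extending each interval by $1/2$ at both ends.

**Step 1: initial arcs.** Let $\mu\in\mathcal B'$, and put $\mu_\pm=3$ on unselected sides. Define
$$h_0(\sigma)=\mu_0\epsilon+\epsilon^\alpha\sum_{j=1}^{m-1}\mu_j\frac{\sigma^j}{j!}+\sigma^m,\qquad\ell_\pm=\big((m+1)\mu_\pm\epsilon\big)^{\frac1{m+1}},\qquad\omega=\epsilon^{\frac m{m+1}}.$$
Fix a concave function $\varphi:[0,\infty)\to[0,1]$, smooth on $(0,\infty)$, with $\varphi(r)=\sqrt r$ for $r\le1/4$ and $\varphi(r)=1$ for $r\ge2$. Let $\Gamma_0$ be the graph
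$$h(\sigma,0)=h_0(\sigma)\,\varphi\Big(\frac{\ell_-+\sigma}\omega\Big)\,\varphi\Big(\frac{\ell_+-\sigma}\omega\Big),\qquad-\ell_-\le\sigma\le\ell_+.$$
By (8.1), $h_0\ge c(\epsilon+\sigma^m)$. Near each end, $\sigma$ is a smooth function of $h^2$. So $\Gamma_0$ is proper and depends smoothly on $\mu$. Since $\omega=o(\ell_\pm)$, we have $A_\pm(0)=(\mu_\pm+o(1))\epsilon$. Hence
$$X(0)=\mu+o(1).\tag{8.2}$$

Where a cutoff differs from $1$, the function $h_0$ is comparable to $\omega$, and $h_0'=(1+o(1))m\sigma^{m-1}$. All terms of $h_{\sigma\sigma}$ containing derivatives of $\varphi$ are therefore nonpositive. Thus $h_{\sigma\sigma}\le2+o(1)$. With $J=1-kh$, the curvature of a Fermi graph is
$$\kappa=\frac{Jh_{\sigma\sigma}+kJ^2+2kh_\sigma^2+k_\sigma hh_\sigma}{(J^2+h_\sigma^2)^{3/2}}.$$
Since $k=-4+o(1)$, we get $\kappa\le0$.

The maximum principle preserves $\kappa\le0$. So the enclosed regions decrease, and the flow stays within $o(1)$ of $p$. Differentiating (2.2) and applying the strong maximum principle shows that $\sigma_s>0$ persists in the interior. Hence $\Gamma_t$ is a graph $h(\sigma,t)$ over $[-d_-(t),d_+(t)]$, with $h$ and $d_\pm$ nonincreasing in time. Along it, $\theta$ decreases from $\pi/2+o(1)$ to $-\pi/2+o(1)$.

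**Step 2: estimates inside the box.** Call $t<\min(\epsilon,T)$ *admissible* if $X([0,t])\subset\mathcal B$. All estimates in this step concern admissible times.

At $\sigma=0$ we have $\theta=O(\tau^\alpha)$, so
$$A_\pm'=-\pi/2+o(1).\tag{8.3}$$
On unselected sides this gives $A_\pm\ge\epsilon$. Thus $A_\pm\ge\tau$ on both sides. In particular, $X$ remains defined slightly beyond any admissible time.

The arc lies below its tangent line at $\sigma=0$, and above $S$. Since $\alpha\ge1/2$, this gives
$$|y|\le C(x^2+\tau).\tag{8.4}$$
As in (6.2), it follows that $d_\pm\ge c\tau^{1/3}$.

Suppose $\theta\le-\pi/4$ at some point. From there to the right endpoint we have $h_s\le-1/2$. So the endpoint is within distance $2h\le C(d_+^2+\tau)=o(d_+)$. The left side is symmetric. Therefore $|\theta|\le\pi/4$ for $-\frac34d_-\le\sigma\le\frac34d_+$.

Lemma 5.1 now applies with $\epsilon$ in place of $T$ and $a_\pm=\frac23d_\pm$, uniformly in $\epsilon$ and $\mu$. It bounds all derivatives of $h(\sigma,t)$ for $-d_-/2\le\sigma\le d_+/2$. In particular, every derivative at $\sigma=0$ changes by only $O(\epsilon)$. Hence
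$$\partial_\sigma^mh(0,t)=m!+o(1),\qquad h_t(0,t)=\begin{cases}-2+o(1),&m=2,\\-4+o(1),&m\ge4.\end{cases}\tag{8.5}$$
Taylor's theorem and (8.1) give
$$\tfrac12(\tau+\sigma^m)\le h\le6(\tau+\sigma^m)\qquad(-d_-/2\le\sigma\le d_+/2).\tag{8.6}$$

We also claim that
$$\tau\le Cd_\pm^{m+1}.\tag{8.7}$$
Write $d=d_\pm$. The claim is clear while $d(t)\ge d(0)/2$. Otherwise choose $t_1<t$ with $d(t_1)=2d(t)$. Monotonicity of $h$ and (8.6) at time $t_1$ give
$$\tau\le A_\pm(t)\le Cd(t)\big((\epsilon-t_1)+d(t)^m\big).$$
So the maximum $M$ of $\tau/d^{m+1}$ up to any admissible time satisfies $M\le C+o(1)M$. This proves (8.7).

**Step 3: no other tangential points.** Suppose $T\le\epsilon$ and every $t<T$ is admissible. We show that there is no tangential point $z\ne p$. By symmetry, assume there is one with $r=\sigma(z)>0$.

By (8.6), eventually $d_+<2r$. Let $t_1\ge0$ be the first time with $d_+\le4r$. By (8.7), $T-t_1\le Cr^{m+1}$. In $B_{r/2}(z)$ consider
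$$Z=r^{-m}h-\theta.$$
Here $\sigma\ge r/3$ and $\theta\le o(1)$. So $Z\ge-1$, and also $|\Box Z|\le Cr^{-m}$. At the endpoint, $Z=\pi/2+o(1)$.

At time $t_1$ we have $Z\ge c_1$ in this ball, for a uniform $c_1\in(0,1)$. If $t_1>0$, this follows from (8.6). If $t_1=0$, there are two cases. Where the right cutoff is at least $1/2$, we have $h\ge cr^m$. Where it is less than $1/2$, we have $\varphi'\ge1$, so $-h_\sigma\ge h_0/\omega-o(1)\ge c$, and hence $-\theta\ge c'$.

Apply Lemma 2.1 to $c_1-Z$. Evaluate at the point of $\Gamma_t$ with $\sigma=r$, and let $t\to T$. Since $z$ is tangential, this point tends to $z$, and $\theta$ tends to the angle of $S$ at $z$, which is $o(1)$. We obtain
$$c_1-o(1)\le Cr^{m+1}(r^{-m}+r^{-2})=o(1).$$
This is a contradiction for small $\epsilon$.

**Step 4: some trajectory stays in the box.** At admissible times, (8.3) and the derivative bounds give
$$\tau X_0'=X_0+h_t(0,t),\qquad\tau X_j'=\alpha X_j+o(1),\qquad\tau X_\pm'=X_\pm-\pi/2+o(1).$$
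With (8.5), this shows that $X'$ points strictly outward on every face of $\mathcal B$.

Suppose that for every $\mu\in\mathcal B'$ there is a first time $t(\mu)\in[0,\min(\epsilon,T))$ with $X\notin\operatorname{int}\mathcal B$. Strict outward crossing and continuous dependence make $t(\mu)$ continuous. So $\mu\mapsto X(t(\mu))$ is a continuous map on $\mathcal B'$ that omits the centre of $\mathcal B$. On $\partial\mathcal B'$ we have $t(\mu)=0$, and the map equals $\mu+o(1)$ by (8.2). It therefore has degree one about that centre, a contradiction.

Hence, for some $\mu$, every $t<\min(\epsilon,T)$ is admissible.

**Step 5: conclusion.** Consider this flow. If $T<\epsilon$, the enclosed area stays bounded below, so case 3 of Theorem 1 holds and there is a tangential point. It is not $p$, because $h(0,t)\ge\epsilon-T$. This contradicts Step 3. If $T>\epsilon$, then $\Gamma_\epsilon$ is tangent to $S$ at $p$, which contradicts properness. So $T=\epsilon$.

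Now $p\in\Gamma_T$, and (8.4) forces the blow-up at $p$ to be $P$. Thus $p$ is tangential. It is the only tangential point, by Step 3. The bounds on $X_0,\dots,X_{m-1}$ and (8.5) show that its order is $m$.

On a selected side, (8.6) gives $cd_\pm^{m+1}\le A_\pm\le2\tau$, so the endpoint converges to $p$. On an unselected side $A_\pm\ge\epsilon$, so it does not. ∎
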